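\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[textheight=8.9in, textwidth=6.5in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
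\DeclareMathOperator{\Res}{Res}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}

\begin{document}

\title[Eichler--Selberg relations via residues]{Eichler--Selberg relations for singular moduli\\ via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Matsusaka, and Ono found an analogue of the Eichler--Selberg trace formula that links traces of the singular moduli of $j_m(\tau)=q^{-m}+O(q)$ to symmetrized shifted convolution $L$-values. We give a short proof of their theorem, for all $m\geq 1$ and all even weights $k\geq 4$. Multiplication by $j_m$ induces an operator $A_m$ on cusp forms. The residue theorem expresses the trace of $A_mT_n$ in terms of singular moduli, and one unfolding expresses the diagonal entries of $A_m$ in terms of the $L$-values. The proof uses no half-integral weight theory, no Whittaker functions, and no analytic continuation.
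\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Singular moduli are the values of Klein's function
\[
j(\tau)=q^{-1}+744+196884q+\cdots
\]
at imaginary quadratic points of the upper half-plane $\bbH$. Here $\tau=u+iv$ and $q\coloneqq\e(\tau)\coloneqq e^{2\pi i\tau}$. Their traces are most naturally stated for the polynomials $j_m$ in $j$ which are determined by $j_m(\tau)=q^{-m}+O(q)$, for $m\geq 0$.

Put $\Gamma\coloneqq\PSL_2(\Z)$. For $d>0$, write $\calQ_d$ for the (possibly empty) set of positive definite integral binary quadratic forms of discriminant $-d$. A form $Q\in\calQ_d$ has a root $\alpha_Q\in\bbH$ and a stabilizer $\Gamma_Q$, and Zagier's traces \cite{Zagier} are
\[
\bt_m(d)\coloneqq\sum_{Q\in\calQ_d/\Gamma}\frac{j_m(\alpha_Q)}{\#\Gamma_Q}.
\]

Throughout, $k=2\nu+2\geq 4$ is even. We write $S_k\subset M_k^!$ for the spaces of cusp forms and weakly holomorphic forms of weight $k$ on $\Gamma$, and $c_G(n)$ for the coefficient of $q^n$ in $G$. The polynomial $p_k(r,n)$, the coefficient of $X^{k-2}$ in $(1-rX+nX^2)^{-1}$, is even in $r$ and satisfies
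\begin{equation}\label{eq:pk}
p_k(x+y,xy)=\frac{x^{k-1}-y^{k-1}}{x-y}.
\end{equation}
The numbers $\bt_0(d)$, together with $\bt_0(0)\coloneqq-1/12$, are the Hurwitz--Kronecker class numbers. They govern the traces of the Hecke operators $T_n$ on $S_k$.

\begin{theorem*}[Eichler--Selberg]
Every $n\geq 1$ satisfies
\[
\Tr(T_n)=-\frac12\sum_{r^2\leq 4n}p_k(r,n)\bt_0(4n-r^2)-\frac12\sum_{ad=n}\min(a,d)^{k-1}.
\]
\end{theorem*}

Deng, Matsusaka, and Ono \cite{DMO} found the counterpart of this formula for each $m\geq 1$. Set $\bt_m(0)\coloneqq2\sigma_1(m)$, set $\bt_m(-\kappa^2)\coloneqq-\kappa$ for positive divisors $\kappa$ of $m$, and let $\bt_m$ vanish at all other negative integers. Their theorem identifies the series
\begin{equation}\label{eq:G}
\calG_{m,\nu}(\tau)\coloneqq-\frac12\sum_{n\in\Z}\sum_{r\in\Z}p_{2\nu+2}(r,n)\bt_m(4n-r^2)q^n.
\end{equation}
The answer involves the Poincar\'e series
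\[
P_{k,-h}(\tau)\coloneqq\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}q^{-h}\big|_k\gamma=q^{-h}+\sum_{n=1}^\infty c_{k,-h}(n)q^n\in M_k^!\qquad(h\geq 0),
\]
where $\Gamma_\infty$ is the group of translations, and the norm attached to the Petersson product $\langle f,g\rangle\coloneqq\int_{\Gamma\backslash\bbH}f\overline{g}\,v^{k-2}\,\dd u\,\dd v$. It also involves, for a normalized Hecke eigenform $f\in S_k$, the symmetrized shifted convolution
\begin{equation}\label{eq:L}
\widehat{L}(f,m;s)\coloneqq\sum_{n=1}^\infty c_f(n)c_f(n+m)\left(\frac{1}{n^s}-\frac{1}{(n+m)^s}\right).
\end{equation}
By Hecke's bound $\sum_{n\leq x}|c_f(n)|^2\ll x^k$, this series converges absolutely for $\Re(s)>k-1$. We define $\widehat{L}(f,m;k-1)$ as its limit when $s$ decreases to $k-1$. The proof shows that this limit exists, and it agrees with the value used in \cite{DMO} (see the end of Section~\ref{sec:main}).

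\begin{theorem}[{\cite[Theorem 1.4]{DMO}}]\label{thm:main}
For all $\nu\geq 1$ and $m\geq 1$,
\[
\calG_{m,\nu}=\sum_{\kappa\mid m}\sum_{0<r\leq\kappa}r^{2\nu+1}P_{2\nu+2,-r(\kappa-r)}
-\sum_f\left(24\sigma_1(m)-\frac{\Gamma(2\nu+1)}{(4\pi)^{2\nu+1}}\frac{\widehat{L}(f,m;2\nu+1)}{\|f\|^2}\right)f,
\]
where $f$ runs over the normalized Hecke eigenforms in $S_{2\nu+2}$.
\end{theorem}

The proof in \cite{DMO}, which is the only one we know of, starts from Zagier's theorem that $\sum_d\bt_m(d)q^d$ is modular of weight $3/2$. It realizes this form through analytically continued Maass--Poincar\'e series for the Weil representation, using a formula of Duke, Imamo\={g}lu, and T\'oth \cite{DIT}. It then evaluates Petersson products of Rankin--Cohen brackets by means of heat operators, Whittaker integrals, and symmetric square $L$-functions.

We need none of these tools, because Theorem~\ref{thm:main} amounts to computing one trace in two ways. Define a projection $\Pi\colon M_k^!\to S_k$ and an operator $A_m\colon S_k\to S_k$ by
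\[
\Pi(G)\coloneqq G-\sum_{h\geq 0}c_G(-h)P_{k,-h}
\qquad\text{and}\qquad
A_mf\coloneqq\Pi(j_mf).
\]
The first computation is a trace formula for $A_mT_n$.

\begin{theorem}\label{thm:trace}
For all $m,n\geq 1$,
\[
\Tr(A_mT_n)=-\frac12\sum_{r\in\Z}p_k(r,n)\bt_m(4n-r^2)-\sum_{\kappa\mid m}\sum_{0<r\leq\kappa}r^{k-1}c_{k,-r(\kappa-r)}(n).
\]
\end{theorem}

The second gives the diagonal entries of $A_m$ in the basis of eigenforms.

\begin{theorem}\label{thm:diag}
For $m\geq 1$ and a normalized Hecke eigenform $f\in S_k$, the limit $\widehat{L}(f,m;k-1)$ exists, and
\[
\langle A_mf,f\rangle=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\widehat{L}(f,m;k-1)-24\sigma_1(m)\|f\|^2.
\]
\end{theorem}

\begin{example*}
Take $k=12$, so that $P_{12,0}=E_{12}=1+\frac{65520}{691}q+\cdots$. From $j_1\Delta=1-24q+\cdots$ and $j_2\Delta=q^{-1}-24+252q+\cdots$ we read off
\[
A_1\Delta=-\frac{82104}{691}\Delta
\qquad\text{and}\qquad
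A_2\Delta=\left(\frac{1746612}{691}-c_{12,-1}(1)\right)\Delta.
\]
These are the cuspidal parts of $\calG_{1,5}$ and $\calG_{2,5}$ recorded in \cite{DMO}.
\end{example*}

Both computations build on classical ideas. Obtaining a trace formula from the residues of a kernel on the diagonal goes back to Eichler \cite{Eichler}. Our kernel is the generating function of Asai--Kaneko--Ninomiya \cite{AKN} and Duke--Jenkins \cite{DJ}. The closest precedent for Theorem~\ref{thm:trace} is Zagier's proof \cite{Zagier} of his recursions for $\bt_1(d)$, which corresponds to this argument in weights $2$ and $4$, where there are no cusp forms. For Theorem~\ref{thm:diag} we use a variant of the series of Rademacher \cite{Rademacher} and Niebur \cite{Niebur} for $j_m$, and we unfold it against $v^k|f|^2$ in the manner of Selberg \cite{Selberg}. Mertens and Ono \cite{MO} gave a closely related evaluation of the same $L$-values in terms of mock modular forms (see \cite{DK} for a recent extension). What we add is the observation that $A_m$ joins these two lines of argument, together with direct proofs. Beyond textbook facts on modular forms, the proofs of Theorems~\ref{thm:trace} and~\ref{thm:diag} quote only Weil's bound for Kloosterman sums.

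We prove Theorem~\ref{thm:trace} in Section~\ref{sec:trace} and Theorem~\ref{thm:diag} in Section~\ref{sec:diag}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\section{Eichler's method and the proof of Theorem~\ref{thm:trace}}\label{sec:trace}

Let $z\in\bbH$ be a second variable, put $\zeta\coloneqq\e(z)$, and let $\CT$ denote the constant term of a Laurent series in $\zeta$. If $\Phi(z)$ has weight $2$ and is meromorphic on $\bbH$ and at the cusp, then the residue theorem for $\Phi(z)\,\dd z$ on the modular curve reads
\begin{equation}\label{eq:residue}
\CT(\Phi)=-2\pi i\sum_{w\in\Gamma\backslash\bbH}\frac{\Res_{z=w}\Phi}{\#\Gamma_w}.
\end{equation}

\subsection{The kernel}

Write $k=12\ell+k'$ with $\ell\geq 0$ and $k'\in\{0,4,6,8,10,14\}$. With $E_0\coloneqq1$, the forms $g\coloneqq\Delta^\ell E_{k'}$ and $g^*\coloneqq\Delta^{-\ell-1}E_{14-k'}$ are holomorphic on $\bbH$, and $gg^*=E_{14}/\Delta=-j'/(2\pi i)$. The function
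\[
K(\tau,z)\coloneqq\frac{g(\tau)g^*(z)}{j(z)-j(\tau)}
\]
has weight $k$ in $\tau$ and weight $2-k$ in $z$, and it is holomorphic where $\tau\notin\Gamma z$. If $z$ is not an elliptic point, then $j'(z)\neq0$, and so
\begin{equation}\label{eq:pole}
K(\tau,z)=\frac{1}{2\pi i(\tau-z)}+O(1)\qquad(\tau\to z).
\end{equation}
For $G\in M_k^!$, put $G^+\coloneqq\sum_{n\geq1}c_G(n)q^n$. The next lemma is essentially contained in \cite{DJ}.

\begin{lemma}\label{lem:kernel}
There are forms $F_h\in M_k^!$, for $h\geq-\ell$, with the following properties.

\noindent
1) If $h<0$, then $F_h\in S_k$. If $h\geq0$, then $F_h=q^{-h}+O(q)$.

\noindent
2) When $\Im\tau$ and $\Im z$ are both large,
\[
K(\tau,z)=\frac{1}{1-\e(z-\tau)}+\sum_{h\geq-\ell}F_h^+(\tau)\zeta^h,
\]
and the sum converges absolutely as a double series in $q$ and $\zeta$.

\noindent
3) Every $G\in M_k^!$ equals the finite sum $\sum_{h\geq-\ell}c_G(-h)F_h$.
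\end{lemma}

\begin{proof}
For fixed $\tau$ and large $\Im z$, expanding in powers of $j(\tau)/j(z)$ gives
\begin{equation}\label{eq:Fh}
K(\tau,z)=\sum_{h\geq-\ell}F_h(\tau)\zeta^h,\qquad F_h\in g\cdot\C[j]\subset M_k^!.
\end{equation}
On the other hand, $q\zeta\,(j(z)-j(\tau))=(q-\zeta)V(q,\zeta)$, where $V$ is holomorphic near $(0,0)$ and $V(0,0)=1$. Hence $K=\frac{q}{q-\zeta}N(q,\zeta)$, where $\zeta^\ell N$ is holomorphic near $(0,0)$. By \eqref{eq:pole}, $N=1$ when $q=\zeta$, and so $q-\zeta$ divides $\zeta^\ell(N-1)$. Thus $K-\frac{q}{q-\zeta}$ is $q\zeta^{-\ell}$ times a convergent power series in $q$ and $\zeta$. Since $\frac{q}{q-\zeta}=\sum_{h\geq0}q^{-h}\zeta^h$ for $|\zeta|<|q|$, comparison with \eqref{eq:Fh} proves 1) and 2).

For 3), fix a non-elliptic $\tau$ and apply \eqref{eq:residue} to $K(\tau,z)G(z)$. Modulo $\Gamma$, the only possible pole is at $z=\tau$, with residue $-G(\tau)/(2\pi i)$. By \eqref{eq:Fh}, the constant term is $\sum_hc_G(-h)F_h(\tau)$.
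\end{proof}

\subsection{Restriction to the diagonal}

Let $\calM_n$ be the set of integral matrices $M=\smat{a&b\\c&d}$ of determinant $n\geq1$, taken modulo $\pm1$. Applying $T_n$ in the variable $\tau$ gives
\[
K_n(\tau,z)\coloneqq n^{k-1}\sum_{M\in\Gamma\backslash\calM_n}(c\tau+d)^{-k}K(M\tau,z).
\]
We want to set $\tau=z$. When $n$ is a square, the scalar matrix creates a pole along the diagonal, which must be removed first. Put $\delta_n\coloneqq n^{k/2-1}$ if $n$ is a square and $\delta_n\coloneqq0$ otherwise. With Dedekind's function $\eta$, define
\begin{equation}\label{eq:Phi}
\Phi_n(z)\coloneqq\lim_{\tau\to z}\left(K_n(\tau,z)-\frac{\delta_n}{2\pi i(\tau-z)}\cdot\frac{\eta(\tau)^{2k-2}}{\eta(z)^{2k-2}}\right).
\end{equation}

\begin{lemma}\label{lem:CM}
The limit \eqref{eq:Phi} exists outside a discrete set and defines a meromorphic function of weight $2$ on $\bbH$. It satisfies
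\[
2\pi i\sum_{w\in\Gamma\backslash\bbH}\frac{\Res_{z=w}(j_m\Phi_n)}{\#\Gamma_w}=\frac12\sum_{r^2<4n}p_k(r,n)\bt_m(4n-r^2).
\]
\end{lemma}

\begin{proof}
Fix $w\in\bbH$. Choose a hyperbolic disc $U$ centered at $w$, so small that $U\setminus\{w\}$ has no elliptic point and that $M\overline{U}$ meets $\overline{U}$ only for the finitely many $M\in\calM_n$ fixing $w$. We claim that
\[
R(\tau,z)\coloneqq K_n(\tau,z)-\frac{1}{2\pi i}\sum_{\substack{M\in\calM_n\\ Mw=w}}\frac{n^{k-1}(c\tau+d)^{-k}}{M\tau-z}
\]
extends holomorphically to $U\times U$. Let $z\in U\setminus\{w\}$. A coset in $\Gamma\backslash\calM_n$ gives $K_n(\cdot,z)$ a pole at $\tau_0\in\overline{U}$ only if it contains a matrix $M$ with $M\tau_0=z$. This $M$ is unique in its coset and fixes $w$, and by \eqref{eq:pole} its term in the sum above cancels the pole. So $R(\cdot,z)$ is holomorphic on $\overline{U}$. The matrices fixing $w$ preserve $\partial U$, and so $R$ is also holomorphic near $\partial U\times U$. Cauchy's integral formula in $\tau$ along $\partial U$ now provides the extension.

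The term of the scalar matrix, if there is one, differs from the term subtracted in \eqref{eq:Phi} by a holomorphic function. Therefore the limit exists on $U\setminus\{w\}$, and $2\pi i\,\Phi_n(z)$ differs by a holomorphic function on $U$ from the sum of
\begin{equation}\label{eq:term}
\frac{n^{k-1}(cz+d)^{-k}}{Mz-z}
\end{equation}
over the non-scalar $M$ fixing $w$. Moreover, $\Phi_n$ has weight $2$, because replacing $(\tau,z)$ by $(\gamma\tau,\gamma z)$, for $\gamma=\smat{a&b\\c&d}\in\Gamma$, multiplies both terms in \eqref{eq:Phi} by $(c\tau+d)^k(cz+d)^{2-k}$.

Normalize the non-scalar $M$ fixing $w$ by $c>0$. The map $M\mapsto(r,Q)\coloneqq(a+d,[c,d-a,-b])$ is a bijection onto the pairs with $r^2<4n$, $Q\in\calQ_{4n-r^2}$, and $\alpha_Q=w$. Put $\lambda\coloneqq cw+d=\frac12(r+i\sqrt{4n-r^2})$. Then $\lambda\overline{\lambda}=n$, and $Mz$ has derivative $\overline{\lambda}/\lambda\neq1$ at $w$. So \eqref{eq:term} has a simple pole there, with residue $\overline{\lambda}^{k-1}/(\overline{\lambda}-\lambda)$. Changing $r$ to $-r$ changes $\lambda$ to $-\overline{\lambda}$, and by \eqref{eq:pk} the residues for $(r,Q)$ and $(-r,Q)$ have average $\frac12p_k(r,n)$. It remains to multiply by $j_m(w)/\#\Gamma_w=j_m(\alpha_Q)/\#\Gamma_Q$ and sum.
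\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace}}

We expand $\Phi_n$ at the cusp. Represent $\Gamma\backslash\calM_n$ by the matrices $\smat{a&b\\0&d}$ with $ad=n$ and $0\leq b<d$. Since $\sum_b(1-X\e(-b/d))^{-1}=d/(1-X^d)$, part 2) of Lemma~\ref{lem:kernel} gives, for large $\Im\tau$ and $\Im z$,
\[
K_n(\tau,z)=\sum_{ad=n}\frac{a^{k-1}}{1-\e(dz-a\tau)}+\sum_{h\geq-\ell}(T_nF_h)^+(\tau)\zeta^h.
\]
Letting $\tau\to z$ and using $\eta'/\eta=2\pi iE_2/24$, where $E_2(z)=1-24\sum_{l\geq1}\sigma_1(l)\zeta^l$, we obtain
\begin{equation}\label{eq:cusp}
\Phi_n(z)=\sum_{\substack{ad=n\\ a\neq d}}\frac{a^{k-1}}{1-\zeta^{d-a}}
+\delta_n\left(\frac{\sqrt n}{2}-\frac{k-1}{12}E_2(z)\right)
+\sum_{h\geq-\ell}(T_nF_h)^+(z)\zeta^h.
\end{equation}
In particular, $\Phi_n$ is meromorphic at the cusp. By \eqref{eq:residue} and Lemma~\ref{lem:CM},
\begin{equation}\label{eq:CT1}
\CT(j_m\Phi_n)=-\frac12\sum_{r^2<4n}p_k(r,n)\bt_m(4n-r^2).
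\end{equation}
We now compute the left side from the three terms of \eqref{eq:cusp}. Note that if $B$ is a power series in $\zeta$, then $\CT(j_mB)$ is the coefficient of $\zeta^m$ in $B$.

\smallskip
\noindent\emph{The first term.} Let $\kappa=a-d>0$. The summands for $(a,d)$ and $(d,a)$ add up to
\[
d^{k-1}-(a^{k-1}-d^{k-1})(\zeta^\kappa+\zeta^{2\kappa}+\cdots).
\]
By \eqref{eq:pk}, the coefficient of $\zeta^m$ is $p_k(a+d,n)\bt_m(-\kappa^2)$. Here $r=a+d$ runs once over the positive integers for which $r^2-4n$ is a positive square. The contribution is therefore $\frac12\sum_{r^2>4n}p_k(r,n)\bt_m(4n-r^2)$.

\smallskip
\noindent\emph{The second term.} This contributes $2(k-1)\delta_n\sigma_1(m)$, which equals $\frac12\sum_{r^2=4n}p_k(r,n)\bt_m(0)$ because $p_k(2x,x^2)=(k-1)x^{k-2}$.

\smallskip
\noindent\emph{The third term.} For $G\in M_k^!$, let $\Lambda_h(G)$ be the coefficient of $q^{-h}$ in $j_m\cdot(T_nG)^+$, which vanishes for $h\geq m$. By part 1) of Lemma~\ref{lem:kernel}, the contribution is
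\begin{equation}\label{eq:third}
\sum_{h=-\ell}^{m-1}\Lambda_h(F_h)=\sum_{h=-\ell}^{m-1}\Lambda_h(\Pi F_h)+\sum_{l=1}^{m}\Lambda_{m-l}(P_{k,l-m}).
\end{equation}
Part 3) of that lemma, applied to $j_mT_nf$, shows that $A_mT_nf=\sum_h\Lambda_h(f)\,\Pi F_h$ for all $f\in S_k$. So the first sum on the right of \eqref{eq:third} is $\Tr(A_mT_n)$.

For $1\leq l\leq m$, the number $\Lambda_{m-l}(G)$ is the $l$th coefficient $\sum_{t\mid(l,n)}t^{k-1}c_G(ln/t^2)$ of $T_nG$, and this is also the $n$th coefficient of $T_lG$. So the second sum is the $n$th coefficient of $\sum_{l=1}^mT_lP_{k,l-m}$. Now we have the classical formula
\[
T_lP_{k,-h}=l^{k-1}\sum_{M\in\Gamma_\infty\backslash\calM_l}(c\tau+d)^{-k}\e(-hM\tau)=\sum_{\substack{ad=l\\ d\mid h}}a^{k-1}P_{k,-ah/d}.
\]
To see the last equality, use the representatives $\smat{a&b\\0&d}\gamma$ with $ad=l$, $0\leq b<d$, and $\gamma\in\Gamma_\infty\backslash\Gamma$, and sum over $b$. For $h=m-ad$, the condition $d\mid h$ means that $d\mid m$. Writing $\kappa=m/d$ and $r=a$, we get
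\[
\sum_{l=1}^mT_lP_{k,l-m}=\sum_{\kappa\mid m}\sum_{0<r\leq\kappa}r^{k-1}P_{k,-r(\kappa-r)}.
\]

Adding the three contributions yields
\[
\CT(j_m\Phi_n)=\frac12\sum_{r^2\geq4n}p_k(r,n)\bt_m(4n-r^2)+\Tr(A_mT_n)+\sum_{\kappa\mid m}\sum_{0<r\leq\kappa}r^{k-1}c_{k,-r(\kappa-r)}(n).
\]
Comparison with \eqref{eq:CT1} proves the theorem. \qed

\begin{example*}
For $k=4$ we have $F_0=E_4$, and \eqref{eq:cusp} gives $\Phi_2=1+2153\zeta+\cdots$. In agreement with \eqref{eq:CT1}, we find $\bt_1(8)+\bt_1(7)-2\bt_1(4)=7256-4119-984=2153$.
\end{example*}

\begin{remark*}
Equation \eqref{eq:CT1} also holds for $m=0$. Together with the constant term of \eqref{eq:cusp}, it then gives the classical Eichler--Selberg formula.
\end{remark*}

\section{Rademacher's series and the proof of Theorem~\ref{thm:diag}}\label{sec:diag}

\subsection{A Poincar\'e series of weight 0}

Fix $m\geq1$, and for $0\leq s\leq1$ put
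\[
\varphi_s(\tau)\coloneqq v^s(q^{-m}-\overline{q}^{\,m})=2v^s\sinh(2\pi mv)\,\e(-mu).
\]
Since $\varphi_s\ll v^{1+s}$ as $v\to0$, the series
\[
\Psi_s(\tau)\coloneqq\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\varphi_s(\gamma\tau)
\]
converges absolutely for $s>0$. To let $s$ tend to $0$, we use the Kloosterman sums
\[
S(-m,h;c)\coloneqq\sum_{d\in(\Z/c\Z)^\times}\e\left(\frac{-m\overline{d}+hd}{c}\right),\qquad d\overline{d}\equiv1\pmod c.
\]
Weil's bound \cite[Corollary 11.12]{IK} states that $|S(-m,h;c)|\leq\sigma_0(c)\gcd(m,h,c)^{1/2}c^{1/2}$. We only need that these sums are $O_m(c^{3/4})$, uniformly in $h\in\Z$. The next lemma is a version of the results of \cite{Rademacher,Niebur} that is free of Bessel functions.

\begin{lemma}\label{lem:Rademacher}
The function $\Psi_s-\varphi_s$ is bounded on $v\geq1/2$, uniformly for $0<s\leq1$. For each $\tau\in\bbH$,
\[
\lim_{s\to0^+}\Psi_s(\tau)=j_m(\tau)+24\sigma_1(m).
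\]
\end{lemma}

\begin{proof}
Fix $v_0>0$, and let $v\geq v_0$ and $0\leq s\leq1$. Implied constants depend only on $m$ and $v_0$. For $c\geq1$, write $-1/(c^2\tau)=X+iY$ and put $\psi_{c,s}(\tau)\coloneqq\varphi_s(X+iY)$. We have
\begin{equation}\label{eq:Y}
|X+iY|\leq\frac1v,\qquad Y=\frac{v}{c^2|\tau|^2},\qquad\int_\R Y\,\dd u=\frac{\pi}{c^2}.
\end{equation}
The first two $u$-derivatives of $X$ are $O(1)$, and those of $Y$ are $O(Y)$. Hence $\psi_{c,s}$ and its first two $u$-derivatives are $O(Y)$. Integrating by parts twice when $h\neq0$, we get
\[
\widehat{\psi}_{c,s}(h,v)\coloneqq\int_\R\psi_{c,s}(u+iv)\e(-hu)\,\dd u\ll\frac{1}{c^2(1+h^2)}.
\]

Let $B_{c,s}(\tau)$ be the sum of $\varphi_s(\gamma\tau)$ over the cosets $\gamma=\smat{a&b\\c&d}$ with the given entry $c$. Since $\gamma\tau=\frac ac-\frac{1}{c^2(\tau+d/c)}$, Poisson summation and Weil's bound give
\[
B_{c,s}(\tau)=\sum_{\substack{d\in\Z\\(c,d)=1}}\e\left(\frac{-m\overline{d}}{c}\right)\psi_{c,s}\left(\tau+\frac dc\right)
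=\sum_{h\in\Z}S(-m,h;c)\,\widehat{\psi}_{c,s}(h,v)\,\e(hu)\ll c^{-5/4}.
\]
Summing over $c$ proves the first claim.

For fixed $c$, the sum over $d$ converges uniformly in $s\in[0,1]$ and locally uniformly in $\tau$. It follows that $\Psi_s$ tends to $\Psi_0\coloneqq\varphi_0+\sum_{c\geq1}B_{c,0}$ on all of $\bbH$. This limit is $\Gamma$-invariant, and it is harmonic because $\varphi_0$ is. The difference $\Psi_0-j_m$ is bounded on $v\geq1/2$, so it is a bounded harmonic function of $j\in\C\setminus\{0,1728\}$. The two singularities are removable, and by Liouville's theorem the difference is a constant $C$.

Integrating over $0\leq u\leq1$ shows that $C=\sum_cS(-m,0;c)\widehat{\psi}_{c,0}(0,v)$ for every $v$. By \eqref{eq:Y}, we have $\psi_{c,0}=4\pi mY(1+O(1/v))$, and so $\widehat{\psi}_{c,0}(0,v)=4\pi^2mc^{-2}(1+O(1/v))$. Let $v\to\infty$ and insert the Ramanujan sum $S(-m,0;c)=\sum_{t\mid(m,c)}t\mu(c/t)$. The result is
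\[
C=4\pi^2m\sum_{c=1}^\infty\frac{S(-m,0;c)}{c^2}=4\pi^2m\cdot\frac{6}{\pi^2}\sum_{t\mid m}\frac1t=24\sigma_1(m).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diag}}

Because $j_m=q^{-m}+O(q)$, we have
\[
A_mf=j_mf-\sum_{n=1}^mc_f(n)P_{k,n-m}.
\]
We imitate this formula with $\varphi_0$ in place of $j_m$, and set
\[
\rho\coloneqq\varphi_0f-\sum_{n=1}^mc_f(n)q^{n-m}=\sum_{n=1}^\infty c_f(n+m)q^n-\overline{q}^{\,m}f.
\]
The second expression shows that $\rho$ decays exponentially as $v\to\infty$. The first, with the bound $f\ll v^{-k/2}$, shows that $\rho\ll v^{1-k/2}$ as $v\to0$. For $0<s\leq1$, consider
\[
W_s\coloneqq\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(v^s\rho)\big|_k\gamma
=\Psi_sf-\sum_{n=1}^mc_f(n)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(v^sq^{n-m})\big|_k\gamma.
\]

Let $\tau$ lie in the standard fundamental domain. The terms with $c\neq0$ in the last series are $O(|c\tau+d|^{-k})$ uniformly in $s$, and the sum of these majorants is bounded because $k\geq4$. By Lemma~\ref{lem:Rademacher}, it follows that $W_s=v^s\rho+O(1)$ is bounded uniformly in $\tau$ and $s$, and that $W_s\to A_mf+24\sigma_1(m)f$ pointwise as $s\to0^+$. By dominated convergence,
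\begin{equation}\label{eq:limit}
\lim_{s\to0^+}\langle W_s,f\rangle=\langle A_mf,f\rangle+24\sigma_1(m)\|f\|^2.
\end{equation}

On the other hand, $\rho\overline{f}v^{k+s-2}\ll v^{s-1}$ as $v\to0$, so we may unfold $W_s$ for $s>0$. As the coefficients of $f$ are real,
\begin{align*}
\langle W_s,f\rangle&=\int_0^\infty\!\!\int_0^1\rho\overline{f}\,v^{k+s-2}\,\dd u\,\dd v\\
&=\int_0^\infty\sum_{n=1}^\infty c_f(n)c_f(n+m)\left(e^{-4\pi nv}-e^{-4\pi(n+m)v}\right)v^{k+s-2}\,\dd v\\
&=\frac{\Gamma(k-1+s)}{(4\pi)^{k-1+s}}\widehat{L}(f,m;k-1+s).
\end{align*}
Termwise integration is allowed because the differences of exponentials are positive and \eqref{eq:L} converges absolutely at $k-1+s$. Together with \eqref{eq:limit}, this proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We compare the coefficients of $q^n$. Suppose first that $n\geq1$. The normalized eigenforms $f$ form an orthogonal basis of $S_k$, and $T_nf=c_f(n)f$. Theorem~\ref{thm:diag} therefore gives
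\[
\Tr(A_mT_n)=\sum_f\frac{\langle A_mf,f\rangle}{\|f\|^2}c_f(n)
=-\sum_f\left(24\sigma_1(m)-\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\frac{\widehat{L}(f,m;k-1)}{\|f\|^2}\right)c_f(n).
\]
Equating this with Theorem~\ref{thm:trace} shows that the $n$th coefficients agree.

Now suppose that $n\leq0$. Since $p_k(0,0)=0$, a pair $(r,n)$ contributes to \eqref{eq:G} only if $r^2-4n=\kappa^2$ with $\kappa\mid m$. These pairs are $(r,n)=(2a-\kappa,-a(\kappa-a))$ for integers $0\leq a\leq\kappa$. By \eqref{eq:pk}, their total contribution is
\[
\sum_{\kappa\mid m}\sum_{a=0}^{\kappa}\frac{a^{k-1}+(\kappa-a)^{k-1}}{2}\,q^{-a(\kappa-a)}
=\sum_{\kappa\mid m}\sum_{0<a\leq\kappa}a^{k-1}q^{-a(\kappa-a)}.
\]
These are exactly the terms with non-positive exponent on the right side of Theorem~\ref{thm:main}. \qed

\begin{remark*}
The modularity of $\calG_{m,\nu}$ for $\nu\geq1$ was not assumed anywhere. It is a consequence of the identity just proved.
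\end{remark*}

\begin{remark*}
In \cite{DMO}, the series \eqref{eq:L} is written as a difference of two Dirichlet series, and its value at $s=k-1$ is taken to be the conditionally convergent sum \eqref{eq:L} itself. That sum converges thanks to the estimate $\sum_{n\leq x}c_f(n)c_f(n+m)\ll_{f,m}x^{k-\delta}$ for some $\delta>0$ (see \cite[Corollary 1.4]{Blomer}). For $k-1\leq s\leq k$ and $x\geq1$, the function $x^{-s}-(x+m)^{-s}$ is $O(x^{-k})$ and its $x$-derivative is $O(x^{-k-1})$. By partial summation, the same estimate makes \eqref{eq:L} converge uniformly on this interval, and so the sum at $s=k-1$ equals our limit. The estimate serves only to match the two conventions.
\end{remark*}

\end{document}
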